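\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supgen}{($L$,$\{U_u\}$,$\emptyset$,$p$)-\textsc{Supplier}}
\newcommand{\cengen}{($L$,$\{U_u\}$,$\emptyset$,$p$)-\textsc{Center}}
\newcommand{\supuni}{($L$,$U$,$\emptyset$,$p$)-\textsc{Supplier}}
\newcommand{\supsoft}{($L$,$\{U_u\}$,soft-$\emptyset$,$p$)-\textsc{Supplier}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1}}

\title{Improved Approximations for Center and Supplier Problems\\ with Two-Sided Bounds and Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

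\begin{document}
\maketitle

\begin{abstract}
In the center problem with two-sided bounds and outliers, we open a set of centers and assign at least $p$ clients to them. Each open center $u$ must serve between $L$ and $U_u$ clients, and the largest assignment distance is to be minimized. When any number of centers may be opened, Ding, Hu, Huang and Li gave an $11$-approximation for this problem and a $25$-approximation for its supplier version.

We give a combinatorial $9$-approximation for both versions. The ratio improves to $7$ for soft capacities, where $11$ was known. It improves to $5$ for uniform hard capacities, where $10$ and $23$ were known for the two versions. If $U_u\geq 2L-1$ for all $u$, we obtain ratio $3$, which is optimal for the supplier version unless $P=NP$. None of the algorithms violates a capacity bound or discards additional clients.
\end{abstract}

\section{Introduction}

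Center problems ask for a clustering of a metric space whose largest radius is as small as possible. In many applications the cluster sizes are restricted from both sides. A facility can handle only a limited number of clients, while a very small cluster may be uneconomical or may fail to hide the identity of its members. It is also common to let some clients stay unserved, so that a few remote points do not determine the radius.

Each restriction has been studied separately. For $k$-center with uniform upper bounds, \citet{KS} obtained ratio $6$, and ratio $5$ when a center may be opened repeatedly (soft capacities). For non-uniform upper bounds, \citet{CHK} found the first constant ratio. \citet{An} reduced it to $9$, and to $11$ for the supplier version. With outliers, the best known ratio is $25$ \citep{CK}. Lower bounds were treated by \citet{Agg} and \citet{AS}. With only a uniform lower bound $L\geq 3$ and no limit on the number of centers, the supplier version is the min-max $r$-gathering problem. \citet{Armon} gave a $3$-approximation for it and proved that any smaller ratio is NP-hard to achieve.

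\citet{DHHL} combined a uniform lower bound, non-uniform upper bounds and outliers. Their main theorems concern the setting in which the number of open centers is free. They give ratio $5$ for uniform soft capacities, and ratio $11$ for the center version with non-uniform hard capacities. For the supplier version with hard capacities they use LP rounding, with ratios $23$ (uniform) and $25$ (non-uniform). We know of no later improvement of these bounds.

\topic{Our main results.}
We work in the same setting. All results below hold for the supplier version with outliers, and hence for the center version. Table~\ref{tab:result} compares them with the earlier bounds.

\begin{enumerate}
\item \supgen\ (Section~\ref{sec:general}): For arbitrary hard upper bounds we give a $9$-approximation.
\item \supsoft\ (Section~\ref{sec:general}): For arbitrary soft upper bounds we give a $7$-approximation.
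\item \supuni\ (Section~\ref{sec:uniform}): For uniform hard upper bounds we give a $5$-approximation. The same ratio holds for non-uniform bounds that are at least $(1+\epsilon)L$, for any fixed $\epsilon>0$.
\item Wide intervals (Section~\ref{sec:wide}): If all upper bounds are at least $2L-1$, we give a $3$-approximation. This is best possible for the supplier version unless $P=NP$.
\end{enumerate}

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & \multicolumn{2}{c|}{\citet{DHHL}} & This paper\\
\cline{2-4}
Problem Setting & Center & Supplier & Both versions\\
\hline
($L$,$U$,$\emptyset$,$p$) & 10 & 23 & 5\\ \hline
($L$,$\{U_u\}$,soft-$\emptyset$,$p$) & 11 & 11 & 7\\ \hline
($L$,$\{U_u\}$,$\emptyset$,$p$) & 11 & 25 & 9\\
\quad with all $U_u\geq(1+\epsilon)L$ & 11 & 25 & 5\\
\quad with all $U_u\geq 2L-1$ & 11 & 25 & 3\\ \hline
\end{tabular}
\caption{Approximation ratios when the number of open centers is free.}
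\label{tab:result}
\end{table}

We do not determine the optimal ratio for narrow intervals. In particular, it remains open whether $3$ is achievable in general, and we do not improve the ratio $5$ for uniform soft capacities.

\topic{Our main techniques.}
We start from a maximum flow in which every facility takes at most $L$ clients. The task is to gather these partial loads into groups of size $L$ without opening a facility twice. In Sections~\ref{sec:wide} and~\ref{sec:uniform} we handle the facilities one at a time. A client is committed to a distant facility only when none of its unprocessed neighbors needs it. Thus every facility can still draw on $L$ adjacent clients when its turn comes.

With non-uniform upper bounds it also matters which facilities are opened. In Section~\ref{sec:general} we grow a tree best-first, so that for every capacity threshold, each connected set of facilities above the threshold lies in one block of the tree. Rounding loses fewer than $L$ clients in each block. Since an optimal solution opens an integer number of facilities in the block, this loss costs nothing.

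\subsection{Other Related Work}

\citet{RS} gave a general method for adding a lower bound to constrained $k$-center problems. For two-sided bounds without outliers it has ratios $11$ (center) and $13$ (supplier), where \citet{DHHL} have $9$ and $13$. \citet{GGD} treat two-sided bounds for several objectives, including the case $U_u\geq 2L$, but their solutions may exceed the upper bounds. \citet{GJ} give approximations for constrained $k$-supplier problems in time exponential in $k$.

We use several known ideas. The threshold graph is due to \citet{HS}, and we treat its components separately as in \citep{CK,DHHL}. Passing remainders up a tree goes back to \citet{KS}. Opening the largest facilities of a subtree and postponing the decision on one more is the idea behind the tree rounding of \citet{An}. Lemma~\ref{lm:complete} is a cut form of the pass-down procedure of \citet{DHHL}, and our algorithm for soft capacities runs their pass-up procedure on a differently chosen tree.

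\subsection{Preliminaries}

We keep the problem names of \citet{DHHL}.

\begin{definition}
(Supplier problem with two-sided bounds and outliers) An instance of \supgen\ consists of
\begin{enumerate}
\item finite sets $\calC$ of clients and $\calF$ of facilities in a metric space with distance $\dist$;
\item integers $p,L\geq 1$, and an integer $U_u\geq L$ for each $u\in\calF$.
\end{enumerate}
A \emph{distance-$r$ solution} opens a set $F\subseteq\calF$ and assigns some clients to open facilities within distance $r$, so that each $u\in F$ serves between $L$ and $U_u$ clients. We seek a distance-$r$ solution that serves at least $p$ clients, with $r$ minimum.
\end{definition}

The center version is the case $\calC=\calF$. We write $U$ for $\{U_u\}$ when all upper bounds are equal. In the soft version $F$ is a multiset; it reduces to the hard version by making $|\calC|$ copies of each facility. For a set $X$ of facilities, let $U(X)=\sum_{u\in X}U_u$.

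\begin{definition}
(Induced instance) An \emph{induced instance} is given by the bounds $L,\{U_u\}$ and a connected bipartite graph $G$ with sides $\calF$ and $\calC$, in which every facility has at least $L$ neighbors. Distances are path lengths in $G$. We write $\opt(G)$ for the largest number of clients served by a distance-$1$ solution.
\end{definition}

The following standard reduction is proved in Appendix~\ref{app:reduction}.

\begin{lemma}
\label{lm:reduction}
Suppose that for every induced instance we can find in polynomial time a distance-$\rho$ solution serving at least $\opt(G)$ clients. Then there is a polynomial time $\rho$-approximation algorithm. The reduction does not change $L$ or any $U_u$, and it applies to both hard and soft capacities.
\end{lemma}

From now on we fix an induced instance. Let $N_r(u)$ be the set of clients within distance $r$ of facility $u$, and let $N(u)=N_1(u)$. For sets of facilities we take unions. Let $H$ be the connected graph on $\calF$ in which two facilities are adjacent if they have a common neighbor in $G$. We write $\delta$ for the distance in $H$, and $\Gamma(u)=\{w:\delta(u,w)\leq 1\}$. All distance estimates below use the fact that
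\[
\delta(u,w)\leq j\quad\Longrightarrow\quad N_r(w)\subseteq N_{r+2j}(u).
\]

We need two facts about assigning clients within distance $r$ to a set $X$ of facilities with capacities $c_u$. By the max-flow min-cut theorem, the largest assignment has size
\begin{equation}
\label{eq:cut}
\min_{A\subseteq X}\Big(|N_r(A)|+\sum_{u\in X\setminus A}c_u\Big).
\end{equation}
Moreover, augmenting paths turn any assignment into a largest one without decreasing the number of clients at any facility. We call this \emph{augmenting} the assignment.

\section{Center and Supplier with Two-Sided Bounds and Outliers}

\subsection{Loadings and roundings}
\label{sec:loads}

A \emph{loading} is a family of disjoint sets $Q_u\subseteq N(u)$, $u\in\calF$, with $|Q_u|\leq L$. We call $Q_u$ the \emph{load} of $u$, and we call $u$ \emph{full} if $|Q_u|=L$. A \emph{packing} is a set of facilities that are all full in some loading. The open set of a distance-$1$ solution is a packing.

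Let $\nu$ be the largest total size of a loading. Let $M$ be the size of a largest distance-$1$ assignment to $\calF$ with capacities $U_u$ and no lower bounds. Clearly $\opt(G)\leq M$. Using \eqref{eq:cut}, compute a set $T\subseteq\calF$ such that
\[
\nu=|N(T)|+L|K|,\qquad\text{where } K=\calF\setminus T.
\]
We rank the facilities by listing $K$ first, and then $T$ in nonincreasing order of $U_u$. A facility is \emph{better} than those after it. A \emph{prefix} is an initial segment of this list.

\begin{lemma}
\label{lm:loads}
In polynomial time we can find a loading $(Q_u)$ with union $S$, and disjoint sets $E_u\subseteq N(u)\setminus S$ for $u\in K$, with the following properties.
\begin{enumerate}
\item $|S|=\nu$, and every facility has at least $L$ neighbors in $S$.
\item The loads of $T$ partition $N(T)$, and every facility of $K$ is full.
\item $L+|E_u|\leq U_u$ for $u\in K$, and $\nu+\sum_{u\in K}|E_u|=M$.
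\item If $V$ is a prefix, $A$ is a union of connected components of $H[V]$, and $O$ is a packing, then $\sum_{u\in A}|Q_u|\geq L|O\cap A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert the facilities from best to worst, each with capacity $L$, and augment after every insertion. The final loading has the largest possible total on every prefix. Since its size is $|N(T)|+L|K|$, it has Property~2.

Now raise the capacities to $U_u$ and augment to size $M$. The facilities of $T$ already hold $|N(T)|$ clients, so their counts do not change. For $u\in T$, let $Q_u$ be its new set of clients. For $u\in K$, let $Q_u$ consist of $L$ of its clients, and put the others in $E_u$. All sizes $|Q_u|$ are as before, and Properties~2 and~3 hold.

By maximality, a facility that is not full has all its neighbors in $S$. This gives Property~1. Finally, $N(A)$ and $N(V\setminus A)$ are disjoint. If Property~4 failed, we could replace the loads on $A$ by those of $O\cap A$ and increase the total on $V$.
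\end{proof}

By Property~2, the loads of $K$ avoid $N(T)$. Hence $O\cup K$ is a packing whenever $O$ is.

\begin{definition}
\label{def:rounding}
(Rounding) A \emph{$\rho$-rounding} opens a set $F$ and assigns exactly $L$ clients of $S$ within distance $\rho$ to each $u\in F$, leaving fewer than $L$ clients of $S$ unassigned. We say that $u$ \emph{covers} a set $W$ if $W\subseteq N_\rho(u)$. A \emph{ladder} for the rounding is a sequence $W_1,\ldots,W_t$ of subsets of $S$, each of size at least $L$, such that
\begin{enumerate}
\item $W_1$ contains the unassigned clients of $S$;
\item every $u\in F$ covers some $W_i$;
\item if $u\in F$ serves a client of $W_i$ with $i>1$, then $u$ covers some $W_j$ with $j<i$.
\end{enumerate}
\end{definition}

A ladder lets us send the unassigned clients to any place where capacity is left.

\begin{lemma}
\label{lm:complete}
Suppose that $F\supseteq K$ is the open set of a $\rho$-rounding that has a ladder. Given $F$, we can find in polynomial time a distance-$\rho$ solution serving at least $\min\{M,U(F)\}$ clients.
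\end{lemma}

\begin{proof}
Let $b=\nu-L|F|<L$. Consider a nonempty $A\subseteq F$, and let $i$ be the least index such that a member of $A$ covers $W_i$. If $i=1$, then $N_\rho(A)$ contains the $b$ unassigned clients. If $i>1$, then no client of $W_i$ is served by $A$, and $|W_i|>b$. In both cases $|N_\rho(A)\cap S|\geq L|A|+b$. By Lemma~\ref{lm:loads},
\[
|N_\rho(A)|+U(F\setminus A)\;\geq\; L|A|+b+\sum_{u\in K\cap A}|E_u|+L|F\setminus A|+\sum_{u\in K\setminus A}|E_u|\;=\;M.
\]
For $A=\emptyset$ the left side equals $U(F)$. Now compute a distance-$\rho$ assignment of $L$ clients to each facility of $F$, and augment it with capacities $U_u$. The lower bounds are preserved, and \eqref{eq:cut} gives the claimed size.
\end{proof}

\subsection{A Simple Case: Wide Intervals}
\label{sec:wide}

\begin{theorem}
\label{thm:wide}
If $U_u\geq 2L-1$ for all $u$, then \supgen\ has a polynomial time $3$-approximation algorithm. No smaller ratio is possible in this case unless $P=NP$.
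\end{theorem}

The procedures of this subsection and the next share the following framework. We start from the loading of Lemma~\ref{lm:loads} and process the facilities one by one. A facility is \emph{waiting} until its processing ends. At any time, a client of $S$ is in one of three states.
\begin{itemize}
\item A \emph{loose} client is not assigned. Loads consist of loose clients, and always satisfy $Q_u\subseteq N(u)$ and $|Q_u|\leq L$.
\item A \emph{movable} client is assigned to an open facility adjacent to it, and may be reassigned.
\item A \emph{frozen} client is assigned for good.
\end{itemize}
We maintain the invariant
\begin{equation}
\label{eq:inv}
\text{every waiting facility has at least $L$ neighbors in $S$ that are not frozen.}
\end{equation}
It holds initially by Lemma~\ref{lm:loads}. Freezing a client $c$ preserves it if every neighbor of $c$ that remains waiting has a full load not containing $c$.

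\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Open each $u\in K$ with the clients $Q_u\cup E_u$. It remains to serve all of $N(T)$ using facilities of $T$, for then $M\geq\opt(G)$ clients are served. We process $T$ in any order.

To process $w$, we first repeat the following move as long as possible: if a client of $Q_w$ has a waiting neighbor $u\neq w$ that is not full, move it to $Q_u$. Then let $\ell$ be the number of loose clients in $N(w)$. For each open $d\in T$, let $L+e_d$ be the number of clients it serves, and let $a_d$ be the number of movable clients of $N(w)$ among them. By \eqref{eq:inv}, $\ell+\sum_d a_d\geq L$. There are two cases.
\begin{enumerate}
\item If $\ell+\sum_d\min\{a_d,e_d\}\geq L$, we open $w$ with exactly $L$ clients of $N(w)$, all movable. We use all of $Q_w$, then other loose clients, and at most $\min\{a_d,e_d\}$ movable clients from each $d$. Every $d$ keeps at least $L$ clients.
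\item Otherwise some $d$ has $a_d>e_d\geq 0$. Then $\delta(d,w)\leq 1$ and $|Q_w|+e_d\leq\ell+e_d<L$. We assign $Q_w$ to $d$ and freeze it. These clients are within distance $3$ of $d$, and $d$ now serves at most $2L-1$ clients. Invariant \eqref{eq:inv} is preserved because no further move was possible.
\end{enumerate}
In both cases the load of $w$ is emptied and never refilled. So all of $N(T)$ is served at the end, and Lemma~\ref{lm:reduction} gives ratio $3$.

For the lower bound, take $p=|\calC|$ and $U_u=\max\{|\calC|,2L-1\}$. This is min-max $r$-gathering with $r=L$, which is NP-hard to approximate within any ratio below $3$ for $L\geq3$ \citep{Armon}.
\end{proof}

\subsection{\supuni}
\label{sec:uniform}

\begin{theorem}
\label{thm:uniform}
(main theorem) \supuni\ has a polynomial time $5$-approximation algorithm. For every fixed $\epsilon>0$, so does \supgen\ when $U_u\geq(1+\epsilon)L$ for all $u$.
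\end{theorem}

We construct a $5$-rounding in the framework of Section~\ref{sec:wide}. Since every open facility must now serve exactly $L$ clients, we carry the remainders along a spanning tree.

\topic{Procedure Gather.}
Root any spanning tree of $H$, and process children before their parents. When its processing ends, a facility is either open or \emph{pending}. A pending facility may keep a load of fewer than $L$ clients, and it may be opened when its parent is processed.

To process $w$, move the loads of its pending children into a set $P$ of loose clients, and do the following.
\begin{enumerate}
\item Apply the rules below until neither applies. Use (b) only when (a) does not apply.
\begin{enumerate}
\item If a client $c\in P\cup Q_w$ has a waiting neighbor $u$ that is not full, and $c\notin Q_u$, move $c$ to $Q_u$. Here $u=w$ is allowed.
\item If $P\neq\emptyset$, $w$ is not full, and $N(w)$ contains a movable client $c$, let $d$ be the facility serving $c$. Move $c$ to $Q_w$. In its place, assign a client of $P$ to $d$ and freeze it.
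\end{enumerate}
\item While $|P|\geq L$, open a pending child of $w$ with $L$ clients of $P$, and freeze them.
\item Carry out the first case that applies.
\begin{enumerate}
\item If $P=\emptyset$ and $w$ is not full, $w$ becomes pending.
\item If $|P|+|Q_w|\leq L$, open $w$. It serves $P$, $Q_w$, and $L-|P|-|Q_w|$ clients of $N(w)$ taken from other loads. The clients of $P$ are frozen, and the others are movable.
\item Otherwise, open a pending child of $w$ with $P$ and $L-|P|$ clients of $Q_w$, and freeze them. We call this child the \emph{proxy} of $w$, and $w$ becomes pending.
\end{enumerate}
\end{enumerate}
After the root has been processed, we scan the tree from the top down. Whenever we meet a facility of $K$ that is not open, we open it in place of its proxy.

\begin{lemma}
\label{lm:gather}
Gather runs in polynomial time and produces a $5$-rounding that has a ladder and opens all of $K$.
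\end{lemma}

\begin{proof}
\emph{Feasibility.} Each rule in Step~1 decreases $2|P|+|Q_w|$, so the step ends. Clients are frozen only when rule~1(a) does not apply, and clients of $Q_w$ are frozen only as $w$ stops waiting. Hence \eqref{eq:inv} is preserved.

If $w$ has $t$ pending children, then $|P|\leq tL$ after Step~1. Steps~2 and~3(c) together open at most $\lceil |P|/L\rceil\leq t$ of them. Suppose that Step~3(b) needs clients from other loads. Then $w$ is not full, and $P\neq\emptyset$ because case~3(a) did not apply. Both facts also held at the end of Step~1, so $N(w)$ contains no movable client and no client of $P$. By \eqref{eq:inv}, at least $L-|Q_w|$ clients of $N(w)$ lie in other loads, which is enough. In Step~3(c), the load left at $w$ has size $|Q_w|+|P|-L<L$.

\emph{Distances.} Every client of $P\cup Q_w$ lies in $N_3(w)$. Every facility that receives a client while $w$ is processed lies in $\Gamma(w)$, and this remains true if $w$ replaces its proxy. So all distances are at most $5$. Every open facility serves exactly $L$ clients, and only the final load of the root is unassigned.

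\emph{The set $K$.} The initial loads of $K$ are adjacent only to facilities of $K$. Before Step~3 of its own processing, a waiting facility can lose a client only to a waiting neighbor of that client that is not full. By induction, each $w\in K$ therefore keeps its initial load until its Step~3. So $w$ is either opened there or gets a proxy. In the final scan, only the parent of a proxy can close it. A closed proxy that belongs to $K$ is met later in the scan and replaces its own proxy. Thus all of $K$ is open at the end.

\emph{The ladder.} Let $W_w$ be the set of clients of $N(w)\cap S$ that are not frozen when the processing of $w$ begins. List these sets in the reverse of the processing order. They have size at least $L$ by \eqref{eq:inv}. The set of the root contains the unassigned clients, and each $u$ covers $W_u$.

Suppose that $u$ finally serves $c\in W_w$, where $w$ is not the root. If $c$ was last assigned before $w$ was processed, then it is movable, so $u\in\Gamma(w)$. Otherwise $u\in\Gamma(w')$, where $w'$ is $w$ or is processed after $w$. If $u\in\Gamma(w)$, then $u$ covers the set of the parent of $w$. In the remaining case $u$ covers $W_{w'}$. Both sets precede $W_w$.
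\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Lemmas~\ref{lm:complete} and~\ref{lm:gather} give a distance-$5$ solution serving at least $\min\{M,U(F)\}$ clients, where $K\subseteq F$ and $|F|=\lfloor\nu/L\rfloor$. Let $O$ be the open set of a distance-$1$ solution serving $\opt(G)$ clients. As $O$ is a packing, $|O|\leq|F|$. For uniform upper bounds this gives $U(F)\geq U(O)\geq\opt(G)$.

Now suppose that all $U_u\geq(1+\epsilon)L$, and let $a=|F\cap T|=\lfloor|N(T)|/L\rfloor$. If $a\geq1/\epsilon$, then $U(F\cap T)\geq(a+1)L\geq|N(T)|$, and so $U(F)\geq M$ by Lemma~\ref{lm:loads}. Otherwise $|O\cap T|\leq a<1/\epsilon$. In this case we try every packing $X\subseteq T$ of size at most $a$. For each, we give $L$ neighbors to every facility of $X\cup K$ and augment with capacities $U_u$. For $X=O\cap T$, this distance-$1$ solution serves $\opt(G)$ clients. In all cases Lemma~\ref{lm:reduction} applies.
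\end{proof}

\subsection{\supgen}
\label{sec:general}

\begin{theorem}
\label{thm:general}
(main theorem) \supgen, and hence \cengen, has a polynomial time $9$-approximation algorithm.
\end{theorem}

For arbitrary upper bounds, the set opened by Gather may have too little capacity. The next lemma provides one set that is at least as good as every packing on every prefix.

\begin{lemma}
\label{lm:dominate}
In polynomial time we can find the open set $F$ of a $9$-rounding with a ladder, such that $|F\cap V|\geq|O\cap V|$ for every prefix $V$ and every packing $O$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $O$ be the open set of a distance-$1$ solution serving $\opt(G)$ clients. Apply Lemma~\ref{lm:dominate} with the packing $O\cup K$. The prefix $V=K$ shows that $K\subseteq F$. The longer prefixes show that $|F\cap T\cap V|\geq|O\cap T\cap V|$. Since $T$ is ranked by capacity, we get $U(F)\geq U(O)\geq\opt(G)$. Lemmas~\ref{lm:complete} and~\ref{lm:reduction} finish the proof.
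\end{proof}

The proof of Lemma~\ref{lm:dominate} uses two procedures. The first builds a tree on $\calF$ and makes some of its vertices full; these are called \emph{hubs}. The second chooses the open facilities from the leaves to the root.

\topic{Procedure Grow.}
Start from the loading of Lemma~\ref{lm:loads}, with no facility \emph{reached}. Repeat the following step until all facilities are reached. Neighbors of facilities are taken in $H$.
\begin{enumerate}
\item In the first step, let $h$ be any facility. In a later step, let $x$ be the best reached facility that has an unreached neighbor. Let $h$ be an unreached neighbor of $x$, chosen if possible so that $x$ is the best facility in $\Gamma(h)$.
\item Let $s$ be the best facility in $\Gamma(h)$, and declare it a hub. By the choice of $x$, either $s=x$ or $s$ is unreached.
\begin{itemize}
\item \emph{Promotion} ($s=x$). Fill $Q_s$ up to size $L$ with clients of $N(h)\cap S$ taken from other loads.
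\item \emph{Branching} ($s$ unreached). Make $s$ a child of $x$, or the root in the first step. Choose a set $Z\subseteq N(h)\cap S$ of size $L$, and make it the new load of $s$. Distribute the old load of $s$ outside $Z$ among the facilities that lost clients, giving none of them more than it lost. This is possible because the old load satisfies $|Q_s\setminus Z|\leq|Z\setminus Q_s|$.
\end{itemize}
\item All unreached facilities in $\Gamma(h)\cup\Gamma(s)$ become reached. Each of them other than $s$ becomes a child of $s$, and is put on the \emph{side} of one $a\in\{h,s\}$ such that it lies in $\Gamma(a)$.
\end{enumerate}
We call $h$ and $s$ the \emph{anchors} of the step. A client is \emph{moved} in the step if it changes its load or belongs to $Z$.

Every client moved in a step has a neighbor that was unreached before the step, and has none afterwards. To see this, assume it for the earlier steps. Since $h$ is unreached, the clients of $N(h)\cap S$ are still in their original loads, and these loads belong to $\Gamma(h)$. Thus a step changes only loads in $\Gamma(h)$, and an unreached facility still has its original load. So a moved client lies in $N(h)$, or lies in $N(s)$ with $s$ unreached, and the claim follows. In particular, each client is moved at most once.

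For a prefix $V$, delete all tree edges between a non-hub outside $V$ and its children. We call the resulting subtrees the \emph{$V$-blocks}. From now on, $Q_u$ denotes the load at the end of Grow.

\begin{lemma}
\label{lm:grow}
The output of Grow has the following properties.
\begin{enumerate}
\item The loads partition $S$. Every $u$ has $|Q_u|\leq L$ and $Q_u\subseteq N_5(u)$, and every hub is full.
\item Every child of a hub lies on the side of one of the anchors of that hub's step. Every child $s$ of a non-hub $x$ is a branching hub, with $\delta(s,x)\leq2$ and $Q_s\subseteq N_3(x)$.
\item For every prefix $V$, $V$-block $B$ and packing $O$, we have $\sum_{u\in B\cap V}|Q_u|\geq L|O\cap B\cap V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A moved client lies in $N(h)\cup N(s)$ and goes to a facility of $\Gamma(h)$, so it is within distance $5$ of that facility. After its step a hub has no unreached neighbor, so its load never changes again. This proves Property~1.

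Suppose that $x$ gets a child by branching. Then $x$ has no unreached neighbor $h$ for which it is the best facility in $\Gamma(h)$. This stays true, so $x$ is never promoted. Hence all children of a hub are created in its own step, and Property~2 follows from the construction.

For Property~3, divide the steps into \emph{phases}. A new phase begins with the first step and with every step in which $x\notin V$. Since $V$ is a prefix and $x$ is chosen best,
\begin{equation}
\label{eq:phase}
\text{when a phase begins, no reached facility of $V$ has an unreached neighbor.}
\end{equation}
Let $A$ be the set of facilities of $V$ reached in one phase. By \eqref{eq:phase}, $A$ is a union of components of $H[V]$. So its total load is initially at least $L|O\cap A|$, by Lemma~\ref{lm:loads}.

In each step of this phase, \eqref{eq:phase} gives $\Gamma(h)\cap V\subseteq A$. The same holds for the other phases, so the loads of $A$ change only during its own phase. A step preserves the total load of $\Gamma(h)$, and only $s$ can gain. If $\Gamma(h)$ meets $V$, then $s\in V$. Therefore the total load of $A$ never decreases.

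The facilities reached in the first step of the phase lie in the block of its hub. In each later step of the phase we have $x\in A$, and the new facilities are joined to $x$ by edges that are not deleted. So $A$ lies in a single block. Thus $B\cap V$ is a disjoint union of such sets $A$, and we sum over them.
\end{proof}

\topic{Procedure Select.}
Let $D_u$ be the vertex set of the subtree of $u$. Let $S_u$ be the union of the loads of $D_u$, and let $r_u=|S_u|\bmod L$. We say that a set of facilities \emph{serves} a set of clients if these clients can be split among the facilities within distance $9$, exactly $L$ to each. From the leaves to the root, we compute for every $u$ a \emph{plan}, which consists of:
\begin{itemize}
\item a \emph{remainder} $R_u\subseteq S_u\cap N_5(u)$ of size $r_u$, contained in $Q_u$ if $u$ is a hub;
\item a set $F_u\subseteq D_u$ that serves $S_u\setminus R_u$;
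\item if $r_u>0$, a \emph{spare} $\sigma_u\in D_u\setminus F_u$. For every $Y\subseteq N_9(u)\setminus S_u$ of size $L-r_u$, the set $F_u\cup\{\sigma_u\}$ serves $S_u\cup Y$, with $Y$ assigned to $u$ itself.
\end{itemize}
Using the last property is called \emph{activating} the plan with $Y$. The set $F_u$ will consist of the sets $F_v$ of the children $v$ and the facilities opened in the construction at $u$.

The basic operation is a \emph{merge}. Its input is a list of items, each with a remainder of at most $L$ clients and a spare. Sort the items from the best spare to the worst, and write the total size of the remainders as $jL+r$ with $0\leq r<L$. Activate the first $j$ items, using clients from the remainders of the other items. This leaves a set $R$ of $r$ clients. If $r>0$, there is an item number $j+1$, and we call its spare the \emph{next spare}.

\medskip\noindent\emph{Plan of a non-hub $x$.}
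We merge the plans of the children with nonempty remainder, together with one more item whose remainder is $Q_x$ and whose spare is $x$. Activating this last item means opening $x$. By Lemma~\ref{lm:grow}, all these remainders lie in $N_5(x)$, and $N_5(x)\subseteq N_9(s)$ for every child $s$. So the activations are valid. Put $R_x=R$. If $r>0$, we choose the spare as follows.
\begin{enumerate}
\item If $x$ is not among the first $j$ items, let $\sigma_x=x$. On activation, $x$ serves $R\cup Y$.
\item Otherwise let $\sigma_x$ be the next spare. On activation, we redo the merge with the first $j+1$ items, which are $x$ and $j$ children. These children are activated with clients from the other remainders, including $Q_x$. Exactly $r$ clients are left, and $x$ serves them together with $Y$.
\end{enumerate}

\noindent\emph{Plan of a hub $s$.}
For each anchor $a$ of its step, we merge the plans with nonempty remainder on the side of $a$. For a child $v$ on this side, $R_v\subseteq N_7(a)\subseteq N_9(v)$, so the activations are valid. If the merge leaves $r>0$ clients, we can \emph{activate the side} with any $L-r$ clients of $Q_s$. This means redoing the merge with these extra clients and the first $j+1$ items. It is valid because $Q_s\subseteq N_5(s)\subseteq N_7(a)$.

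Let $R_1,R_2$ be the sets left by the two sides, $r_1,r_2$ their sizes, and $\sigma_1,\sigma_2$ their next spares. If the anchors coincide, one side is empty. Both sets lie in $N_9(s)$. Number the sides so that, if $r_2>0$, then $r_1>0$ and $\sigma_1$ is better than $\sigma_2$. We open $s$ and distinguish two cases.
\begin{enumerate}
\item If $r_1+r_2<L$, then $s$ serves $R_1\cup R_2$ and $L-r_1-r_2$ clients of $Q_s$. The rest of $Q_s$ is $R_s$, and $\sigma_s=\sigma_1$. On activation, side~1 is activated with $L-r_1$ clients of $Q_s$. Then $s$ serves the other $r_1$ clients of $Q_s$ together with $R_2\cup Y$.
\item If $r_1+r_2\geq L$, we activate side~1 with $L-r_1$ clients of $Q_s$. The hub serves $R_2$ and a set $Q'$ of $L-r_2$ other clients of $Q_s$. The rest of $Q_s$ is $R_s$, and $\sigma_s=\sigma_2$. On activation, side~2 is activated with $Q'$, and $s$ serves $R_s\cup Y$.
\end{enumerate}

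Select outputs the set $F$ in the plan of the root. By construction, $F$ is the open set of a $9$-rounding, and both procedures take polynomial time. The next two lemmas complete the proof of Lemma~\ref{lm:dominate}.

\begin{lemma}
For every prefix $V$ and every packing $O$, we have $|F\cap V|\geq|O\cap V|$.
\end{lemma}

\begin{proof}
Write $[u]=1$ if $u\in V$, and $[u]=0$ otherwise. Let
\[
\val(u)=L|F_u\cap V|+r_u[\sigma_u],
\]
where a term with an empty remainder is $0$.

Consider a merge whose items have sizes $m_i\leq L$ and spares $\tau_i$, in sorted order. We claim that
\begin{equation}
\label{eq:merge}
L\sum_{i\leq j}[\tau_i]+r[\tau_{j+1}]\;\geq\;\sum_i m_i[\tau_i].
\end{equation}
The spares in $V$ are the first $k$, for some $k$. If $k\leq j$, the left side is $kL$ and the right side is at most $kL$. If $k>j$, the left side is $jL+r=\sum_i m_i$. This proves \eqref{eq:merge}.

It follows that
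\begin{equation}
\label{eq:add}
\val(u)\;\geq\;|Q_u|\,[u]+\sum_{v\text{ child of }u}\val(v)\qquad\text{if $u$ is a hub or $u\in V$.}
\end{equation}
For a non-hub $u\in V$ this is \eqref{eq:merge}, because choosing $u$ itself as the spare cannot lower the value. For a hub, apply \eqref{eq:merge} to each side, and then to the two items $(r_1,\sigma_1)$ and $(r_2,\sigma_2)$. The hub is open and full, which accounts for the term $|Q_u|\,[u]$.

Let $B(u)$ be the $V$-block containing $u$. We prove by induction from the leaves that
\begin{equation}
\label{eq:ind}
\val(u)\;\geq\sum_{w\in D_u\cap B(u)\cap V}|Q_w|\;+\;L\,\big|O\cap V\cap(D_u\setminus B(u))\big|.
\end{equation}
Suppose first that \eqref{eq:ind} holds at the top vertex $u$ of a block. Then Lemma~\ref{lm:grow} gives $\val(u)\geq L|O\cap V\cap D_u|$. Since $r_u<L$, integrality yields
\begin{equation}
\label{eq:top}
|F_u\cap V|\geq|O\cap V\cap D_u|.
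\end{equation}
Now consider any $u$. If $u$ is a hub or $u\in V$, its children lie in $B(u)$, and \eqref{eq:ind} follows from \eqref{eq:add}. Otherwise the first sum in \eqref{eq:ind} is empty, and every child $v$ is the top of its block. Since $F_u$ contains the disjoint sets $F_v$, summing \eqref{eq:top} over the children gives \eqref{eq:ind}. The lemma is \eqref{eq:top} at the root.
\end{proof}

\begin{lemma}
The rounding produced by Select has a ladder.
\end{lemma}

\begin{proof}
We first record who can serve a client. The clients used to activate the plan of $v$ go to $v$ itself. The remainder of a child $v$ of a hub, unless $v$ is activated, goes to siblings on the same side or to the hub. All of these are within $H$-distance $2$ of $v$. Inspecting the two constructions, we get the following for a facility $u$ that serves a client of $Q_w$.
\begin{itemize}
\item[(i)] If $w$ is not a branching hub, then $\delta(u,w)\leq2$.
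\item[(ii)] If $w$ is the hub of a branching step with facilities $x$ and $h$, then $\delta(u,h)\leq2$ or $\delta(u,x)\leq2$. For the root, the first alternative holds.
\end{itemize}

List the anchors in the order of their steps. Within a branching step put $h$ before $s$, listing it once if $h=s$. Within a promotion step put $x$ before $h$. No facility is an anchor of two steps, because an anchor has no unreached neighbor afterwards. In each step after the first, $x$ lies on the side of an anchor $a(x)$ of an earlier step, and $\delta(x,a(x))\leq1$.

Let $W_a=Z$ if $a$ is the facility $h$ of a branching step, and let $W_a=N(a)\cap S$ for all other anchors. Each of these other anchors is adjacent to an earlier anchor. The first set is the load of the root, so it contains the unassigned clients. A facility covers $W_a$ if it is within $H$-distance $4$ of $a$, and every facility is within $H$-distance $1$ of some anchor.

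It remains to check the third condition of Definition~\ref{def:rounding}. Suppose that $u$ serves $c\in W_a$, where $a$ is not the first anchor, and let $c\in Q_w$. After the step of $a$, all neighbors of $c$ are reached, so $c$ is not moved in a later step. We find an anchor before $a$ within $H$-distance $4$ of $u$.
\begin{enumerate}
\item Suppose that $c$ lies in the set $Z$ of a branching step with facilities $x,h$. If $a\neq h$, then $h$ precedes $a$, and $\delta(u,h)\leq3$ by (ii). If $a=h$, then $a(x)$ precedes $a$, and $\delta(u,a(x))\leq4$ by (ii).
\item Suppose that $c$ lies in no set $Z$, but was moved in a step with facilities $x,h$. Then $w\in\Gamma(h)$ and (i) applies, so $\delta(u,h)\leq3$. This suffices if $h$ precedes $a$. Otherwise the step is that of $a$. It is a promotion, since $W_a$ is not a set $Z$. Then $w=x$ and $\delta(u,a(x))\leq3$.
\item Suppose that $c$ was never moved. Then $c\in N(w)\cap N(a)$ and (i) applies, so $\delta(u,a)\leq3$. Again $W_a$ is not a set $Z$, so $a$ is adjacent to an earlier anchor. \qedhere
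\end{enumerate}
\end{proof}

\topic{\supsoft.}
With soft capacities, loads and spares are not needed, and best-first growth gives a smaller ratio.

\begin{theorem}
\supsoft\ has a polynomial time $7$-approximation algorithm.
\end{theorem}

\begin{proof}
Since $|\calC|$ copies of each facility are available, we have $S=\calC$ and $\nu=M=|\calC|$, and we may take $K=\emptyset$. So the facilities are ranked by capacity.

We choose a sequence of \emph{cores}. Choosing a core $f$ reaches all unreached facilities of $\Gamma(f)$. The first core is arbitrary. As long as some facility is unreached, let $x$ be the best reached facility with an unreached neighbor, and choose such a neighbor as the next core. Its parent is the core that reached $x$. Distinct cores have disjoint sets $N(f)$, and each core is within $H$-distance $2$ of its parent.

The \emph{home} of a client is the core adjacent to it, if there is one. Otherwise it is the core that reached the client's best neighbor. Process the cores from the leaves to the root. At a core $f$, let $P_f\subseteq N_5(f)$ consist of the clients with home $f$ and the clients passed on by its children. Set aside $|P_f|\bmod L$ clients of $N(f)$ and pass them to the parent; at the root they stay unassigned. Serve the rest by $\lfloor|P_f|/L\rfloor$ copies of the best facility in $\Gamma(f)$.

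This is a $7$-rounding with an open multiset $F$. The sets $N(f)$, in the order in which the cores were chosen, form a ladder. Indeed, if $f$ is not the root, a facility serving a client of $N(f)$ is within $H$-distance $3$ of the parent of $f$.

Let $O$ be the open multiset of a distance-$1$ solution serving $\opt(G)$ clients, and let $V$ be a prefix. Define phases as in the proof of Lemma~\ref{lm:grow}, so that \eqref{eq:phase} holds. Consider a phase in which a nonempty set $A\subseteq V$ is reached. Each core of the phase after the first is chosen through some $x\in A$. Hence the cores of the phase form a subtree, and its first core reaches a facility of $A$. So $\Gamma(f)$ meets $V$ for every core $f$ of the phase, and all copies opened at these cores belong to $V$.

Next, let $c\in N(u)$ with $u\in A$. If $c$ is adjacent to a core $f$, then $u\in\Gamma(f)$. So $f$ is not in an earlier phase, and by \eqref{eq:phase} it is not in a later one. If $c$ is adjacent to no core, its best neighbor lies in $V\cap\Gamma(u)\subseteq A$. In both cases the home of $c$ belongs to the phase.

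Fewer than $L$ clients leave the subtree of the phase. Its cores therefore serve more than $|N(A)|-L\geq L(|O\cap A|-1)$ clients, and open at least $|O\cap A|$ copies. Summing over the phases gives $|F\cap V|\geq|O\cap V|$. As this holds for every prefix, $U(F)\geq U(O)\geq\opt(G)$. The theorem follows from Lemmas~\ref{lm:complete} and~\ref{lm:reduction}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lm:reduction}}
\label{app:reduction}

\begin{proof}
The optimal radius $r^*$ is the distance between some client and some facility. We try these values $r$ in increasing order. For each, form the bipartite graph that joins a client to a facility when their distance is at most $r$. A point that is both a client and a facility gets two vertices. Delete the facilities with fewer than $L$ neighbors, and then the isolated clients. No distance-$r$ solution uses a deleted vertex, and each remaining component is an induced instance.

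Run the given algorithm on every component and take the union of the solutions. By the triangle inequality, this is a distance-$\rho r$ solution of the original instance. We return it if it serves at least $p$ clients.

For $r=r^*$, an optimal solution splits into distance-$1$ solutions of the components $G_i$. Hence $\sum_i\opt(G_i)\geq p$, and we stop at some $r\leq r^*$. If no value of $r$ succeeds, the instance is infeasible.
\end{proof}

\end{document}
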